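# Ringel's ladder construction without rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel constructed a Prüfer module from any pair of maps $w,v\colon U_0\to U_1$ with $w$ injective. He used it to show that a rigid cokernel of a monomorphism $U_0\to U_1$ degenerates to every other such cokernel. We prove a version without the rigidity hypothesis, over any artin algebra. It decides whether the Prüfer module is of finite type by one splitting test at an explicit, optimal rung of the ladder. We also determine which Prüfer modules come from ladders, show that ladders always detect the existence of generic modules, and determine which almost split sequences are ladder extensions. This answers two questions of Ringel.

## 1. Introduction

Let $\Lambda$ be an artin algebra over a commutative artinian ring $k$, with radical $J$. After decomposing $k$ we may assume that it is local, with maximal ideal $\mathfrak m$ and residue field $\kappa$. We write $|M|$ for length over $k$. Put
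$$K=k[t]_{\mathfrak m[t]},\qquad \widehat K=k((t)).$$
If $k$ is a field, then $K=k(t)$. A subscript $K$ or $\widehat K$ denotes extension of scalars.

A *Prüfer pair* $(P,\phi)$ is a nonzero module with a surjective, locally nilpotent endomorphism whose kernel has finite length. Put $P[n]=\ker\phi^n$. A module is of *finite type* if it is a direct sum of copies of finitely many modules of finite length. It is *generic* if it is indecomposable, of infinite length, and of finite endolength. A module $W\in\operatorname{mod}\Lambda$ is a *degeneration* of $X$ if there is an exact sequence $0\to Z\to Z\oplus X\to W\to0$ in $\operatorname{mod}\Lambda$.

A *ladder* is a pair $w,v\colon U_0\to U_1$ in $\operatorname{mod}\Lambda$ with $w$ injective and $W=\operatorname{coker}w\ne0$. Starting from $w_0=w$ and $v_0=v$, successive pushouts give maps $w_n,v_n\colon U_n\to U_{n+1}$ and exact sequences
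$$0\to U_n\xrightarrow{\binom{w_n}{v_n}}U_{n+1}^2\xrightarrow{(v_{n+1},\,-w_{n+1})}U_{n+2}\to0.\tag{1}$$
Each $w_n$ is injective with cokernel $W$. Let $U_\infty=\bigcup U_n$, formed along the $w_n$. The $v_n$ define an endomorphism $v_\infty$, which induces an isomorphism $U_\infty/U_0\to U_\infty/U_1$. Composing its inverse with the projection makes $P(w,v)=U_\infty/U_0$ a Prüfer pair [R1, §1]. Such pairs are *of ladder type*.

A self-extension of $H$ is a *ladder extension* if it is the pushout of a sequence $0\to U_0\xrightarrow{w}U_1\xrightarrow{q}H\to0$ along $qv$, for some $v\colon U_0\to U_1$. Its middle term is then $P(w,v)[2]$.

### Previous results

The strongest earlier results I know of are the following.

* Extending Bautista–Pérez [BP], Ringel [R1, §5] proved that if $\operatorname{Ext}^1(W,W)=0$, then $w_n$ splits for $n\ge|\operatorname{Ext}^1(W,U_0)|$. Hence the cokernel of any monomorphism $U_0\to U_1$ is a degeneration of $W$.
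* Ringel [R2] proved that a Prüfer module not of finite type yields a generic module. He left open which ladder Prüfer modules are of finite type. Dugas [D] showed that a Prüfer module is of finite type exactly when it is pure-projective, and constructed examples not of finite type from ungradable modules.
* Ringel [R1, §2] gave a Prüfer module not of ladder type, over a non-artinian ring.
* Ringel [R1, §3.1] showed that an almost split sequence $0\to H\to E\to H\to0$ is a ladder extension if $H$ has a simple submodule without self-extensions. He asked whether this hypothesis can be deleted.

### New results

**Theorem A.** *Let $(w,v)$ be any ladder. Put*
$$W=\operatorname{coker}w,\qquad N=|\operatorname{Ext}^1(W,U_0)|,\qquad G=\operatorname{coker}\big(w-tv\colon (U_0)_K\to(U_1)_K\big).$$
*The following are equivalent.*

* (a) *$P(w,v)$ is of finite type.*
* (b) *$G\cong X_K$ for some $X\in\operatorname{mod}\Lambda$.*
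* (c) *$w_N-tv_N\colon(U_N)_K\to(U_{N+1})_K$ is a split monomorphism.*
* (d) *There is a module $X$ with $U_{n+1}\cong U_n\oplus X$ for all $n\ge N$.*

*Moreover:*

1. *If these conditions hold, the modules $X$ in* (b) *and* (d) *agree, and $P(w,v)\cong Z\oplus X^{(\mathbb N)}$ with $Z$ of finite length. There is an exact sequence*
$$0\to U_N\to U_N\oplus X\to W\to0.$$
*If $v$ is injective, there is also such a sequence ending in $\operatorname{coker}v$.*
2. *The conditions hold with $X=W$ whenever $\operatorname{Hom}(U_1,W)v\subseteq\operatorname{Hom}(U_1,W)w$, in particular whenever $\operatorname{Ext}^1(W,W)=0$.*
3. *If the conditions fail, the $\Lambda$-module $G$ has a generic direct summand of endolength at most $|W|$.*

Parts 1 and 2 contain Ringel's theorem, and (a)⇔(c) answers the question in [R2]. Section 3 shows that the theorem is optimal in two senses. The bound $N$ is attained for every $N\ge1$, and any two degenerations of a nonzero module $X$ arise as in part 1.

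In Section 2 we attach to each Prüfer pair a finitely generated $\Lambda_{\widehat K}$-module, its *generic fibre*.

**Theorem B.**

1. *A Prüfer pair is of ladder type if and only if its generic fibre is $G\otimes_K\widehat K$ for some $G\in\operatorname{mod}\Lambda_K$. In that case both $w$ and $v$ can be chosen injective. In particular, all Prüfer pairs of finite type are of ladder type.*
2. *For every Prüfer pair $P$ and every $n\ge1$, some pair of ladder type has a direct summand $P'$ with $P'[n]\cong P[n]$, compatibly with the endomorphisms.*
3. *The $3$-Kronecker algebra over any field has a Prüfer module that is not of ladder type for any choice of $\phi$.*

**Theorem C.** *An artin algebra has a generic module if and only if it has a ladder whose Prüfer module is not of finite type.*

The "if" part is in [R2]; the converse is what is new here. Theorem C does not prove that every representation-infinite artin algebra has a generic module. It shows that this form of the second Brauer–Thrall conjecture is equivalent to finding, for each such algebra, a ladder that fails test (c).

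**Theorem D.** *Let $\Lambda$ be connected and let $0\to H\to E\to H\to0$ be an almost split sequence. It is a ladder extension if and only if $\Lambda$ is not Morita equivalent to a local Nakayama algebra.*

This answers the question in [R1, §3.1].

## 2. Lattices and generic fibres

The use of lattices to study degenerations goes back to Zwara [Z] and Yoshino [Y].

The maps $k\to K\to\widehat K$ are flat maps of artinian local rings, and all three maximal ideals are generated by $\mathfrak m$. For $R=K$ or $\widehat K$, call a $\Lambda_R$-module *constant* if it is isomorphic to $X_R$ for some $X\in\operatorname{mod}\Lambda$.

**Lemma 1.**

1. *Under any flat extension of artinian local base rings, nonisomorphic indecomposable modules of finite length acquire no common nonzero summand. Hence extension of scalars reflects isomorphism of finite length modules.*
2. *For $R=K$ or $\widehat K$, direct summands of constant modules are constant.*
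3. *Let $R=K$ or $\widehat K$ and $G\in\operatorname{mod}\Lambda_R$. Let $Y\in\operatorname{mod}\Lambda$ be a generator, $\Gamma=\operatorname{End}(Y)$ and $\bar\Gamma=\Gamma/\operatorname{rad}\Gamma$. If*
$$\operatorname{Tor}_1^\Gamma(\operatorname{Hom}_\Lambda(Y,G),\bar\Gamma)=0,$$
*then $G$ is constant. In particular, $G$ is constant if it is of finite type over $\Lambda$.*

*Proof.* (1) Hom commutes with flat extension of scalars, say to $R$. If $X\not\cong X'$ are indecomposable, all composites $X_R\to X'_R\to X_R$ therefore lie in the nilpotent ideal $(\operatorname{rad}\operatorname{End}X)_R$. This proves the first assertion. The second follows by Krull–Schmidt.

(2) If $D$ is a finite-dimensional division algebra over $\kappa$, then $D_R$ is the division ring $D(t)$ or $D((t))$. Thus $\operatorname{rad}(A_R)=(\operatorname{rad}A)_R$ for every artin $k$-algebra $A$, and local algebras remain local. So indecomposables remain indecomposable, and Krull–Schmidt applies.

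(3) The right $\Gamma_R$-module $Q=\operatorname{Hom}_\Lambda(Y,G)=\operatorname{Hom}_{\Lambda_R}(Y_R,G)$ is finitely generated, and
$$\operatorname{Tor}_1^{\Gamma_R}(Q,\Gamma_R/\operatorname{rad}\Gamma_R)=\operatorname{Tor}_1^\Gamma(Q,\bar\Gamma)=0.$$
So $Q$ is projective. Since $Y_R$ is a generator, $\operatorname{Hom}(Y_R,-)$ is fully faithful. Hence $G\in\operatorname{add}Y_R$, and (2) applies. If $G$ is of finite type, choose $Y$ with $G\in\operatorname{Add}Y$; then $Q$ is projective over $\Gamma$. ∎

A *lattice* is a finitely generated $\Lambda[[t]]$-module $L$ on which $t$ is injective. If $L\neq0$, then $P=L[t^{-1}]/L$, with $\phi=t$, is a Prüfer pair, and $P[n]\cong L/t^nL$.

Every Prüfer pair comes from a lattice, unique up to isomorphism, namely
$$L=\varprojlim\big(P[1]\xleftarrow{\phi}P[2]\xleftarrow{\phi}\cdots\big),$$
with $t$ acting by $\phi$. Indeed, $t$ is injective on $L$, and the projection $L\to P[n]$ is onto with kernel $t^nL$. So $L$ is $t$-adically complete and finitely generated, and $L[t^{-1}]/L\cong P$. The *generic fibre* of the pair is $L[t^{-1}]\in\operatorname{mod}\Lambda_{\widehat K}$.

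**Proposition 2.** *A Prüfer pair $P$ is of finite type if and only if its generic fibre is constant. If the generic fibre is $X_{\widehat K}$, then $P\cong Z\oplus X^{(\mathbb N)}$ with $Z$ of finite length.*

*Proof.* Suppose $L[t^{-1}]=X((t))$. After multiplying by a power of $t$, we have $L\subseteq X[[t]]$ with quotient $Z$ of finite length. Then $P\cong Z\oplus t^{-1}X[t^{-1}]$ as a $\Lambda$-module.

Conversely, let $P\in\operatorname{Add}Y$, where $Y\in\operatorname{mod}\Lambda$ is a generator. Put $\Gamma=\operatorname{End}Y$, $F=\operatorname{Hom}_\Lambda(Y,-)$ and $\widehat G=L[t^{-1}]$. There are exact sequences
$$0\to FL\to F\widehat G\to I\to0,\qquad 0\to I\to FP\to C\to0,$$
with $C\subseteq\operatorname{Ext}^1_\Lambda(Y,L)$. The $k[[t]]$-module $C$ is finitely generated and $t$-power torsion, so it has finite length.

Since $FP$ is projective over $\Gamma$, the module $\operatorname{Tor}_1^\Gamma(I,\bar\Gamma)\cong\operatorname{Tor}_2^\Gamma(C,\bar\Gamma)$ has finite length. Also, $\operatorname{Tor}_1^\Gamma(FL,\bar\Gamma)$ is finitely generated over $k[[t]]$. Hence $\operatorname{Tor}_1^\Gamma(F\widehat G,\bar\Gamma)$ is finitely generated over $k[[t]]$. As $t$ acts bijectively on it, it vanishes by Nakayama's lemma. Now apply Lemma 1(3). ∎

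Given a ladder, make $U_\infty$ a $\Lambda[s]$-module by letting $s$ act as $v_\infty$. Regard $K$ as a localization of $k[s]$ through $s=t^{-1}$.

**Lemma 3.** *With $G$ as in Theorem A, we have $G\cong U_\infty\otimes_{k[s]}K$. For every $n\ge0$ there is an exact sequence*
$$0\to(U_n)_K\xrightarrow{w_n-tv_n}(U_{n+1})_K\to G\to0,\tag{2}$$
*whose last map is induced by $U_{n+1}\subseteq U_\infty$. The lattice of $P(w,v)$ is*
$$L=\operatorname{coker}\big(w-tv\colon U_0[[t]]\to U_1[[t]]\big),$$
*so its generic fibre is $G\otimes_K\widehat K$.*

*Proof.* The map $sw_n-v_n\colon U_n[s]\to U_{n+1}[s]$ is injective, as one sees from leading coefficients. Let $C_n$ be its cokernel.

A $\Lambda$-map from $C_n$ to a module $M$ is a sequence of maps $f_i\colon U_{n+1}\to M$, $i\ge0$, with $f_{i+1}w_n=f_iv_n$. By the pushout property, these correspond bijectively to the analogous sequences $f_i'\colon U_{n+2}\to M$, through $f'_iw_{n+1}=f_i$ and $f'_iv_{n+1}=f_{i+1}$. So the inclusions induce isomorphisms $C_n\to C_{n+1}$. Passing to the direct limit gives
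$$C_n\cong U_\infty[s]/(s-v_\infty)U_\infty[s]\cong U_\infty.$$
Localization gives the first assertion and (2).

If $ta=(w-tv)b$, then $w(b(0))=0$. So $b=tb'$ and $a=(w-tv)b'$. Thus $L$ is a lattice. Identifying $U_i((t))/tU_i[[t]]$ with $U_i[s]$, we obtain
$$L[t^{-1}]/L\cong L[t^{-1}]/tL\cong U_1[s]\big/\big(wU_0+(sw-v)U_0[s]\big)\cong U_\infty/U_0.$$
For $u\in U_1$ and $z\in U_\infty$, multiplication by $t$ sends the class of $u+v_\infty z$ to the class of $z$. This is the endomorphism $\phi$. ∎

## 3. Proof of Theorem A

In the rigid case, Ringel uses that the maps $\operatorname{Ext}^1(W,U_n)\to\operatorname{Ext}^1(W,U_{n+1})$ are onto. We replace this by a convexity property that always holds. It is modelled on the behaviour of $H^1$ of twists of a sheaf on $\mathbb P^1$.

**Lemma 4.** *Let $Y\in\operatorname{mod}\Lambda$ and $n\ge|\operatorname{Ext}^1(Y,U_0)|$. Then every $\Lambda_K$-map $Y_K\to G$ lifts to $(U_{n+1})_K$ in* (2).

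*Proof.* Let $S=k[x,y]$ act on $\mathbb U=\bigoplus_{j\ge0}U_j$, with $x$ acting by the $w_j$ and $y$ by the $v_j$. By (1), $\mathbb U$ is a finitely generated graded $S$-module. So is
$$\operatorname{Ext}^1_\Lambda(Y,\mathbb U)=\bigoplus_jE_j,\qquad E_j=\operatorname{Ext}^1(Y,U_j),$$
because it is a subquotient of a finite sum of copies of $\mathbb U$. Let $T=\bigoplus T_j$ be its submodule of elements killed by a power of $(x,y)$. Since $T$ is finitely generated, $T_j=0$ for large $j$.

Sequence (1) gives an exact sequence
$$\operatorname{Hom}(Y,U_{j+1})^2\to\operatorname{Hom}(Y,U_{j+2})\xrightarrow{\partial}E_j\xrightarrow{\binom xy}E_{j+1}^2\to E_{j+2}.$$
If $xc$ and $yc$ lie in $T$, then so does $c$. Hence $\operatorname{im}\partial\subseteq T_j$, and $T_j\to T_{j+1}^2\to T_{j+2}$ is exact. In particular,
$$2|T_{j+1}|\le|T_j|+|T_{j+2}|.$$
The differences $|T_j|-|T_{j+1}|$ are thus nonincreasing and eventually zero. So they are nonnegative, and the $j$-th one vanishes only if $T_j=0$. Therefore $T_j=0$ for $j\ge|T_0|$, and in particular for $j\ge n$.

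For these $j$ we get $\partial=0$, that is,
$$\operatorname{Hom}(Y,U_{j+2})=w_{j+1}\operatorname{Hom}(Y,U_{j+1})+v_{j+1}\operatorname{Hom}(Y,U_{j+1}).$$
Hence $\operatorname{Hom}(Y,U_{n+1})$ generates $\operatorname{Hom}(Y,U_\infty)$ over $k[s]$. Localizing to $K$ proves the lemma. ∎

All maps in this argument are $\operatorname{End}(Y)$-linear, so one may also measure lengths over $\operatorname{End}(Y)$, as Ringel does in the rigid case.

*Proof of Theorem A.* (a)⇔(b) follows from Proposition 2, Lemma 3, and Lemma 1(1) applied to $K\to\widehat K$.

Assume (b), and let $n\ge|\operatorname{Ext}^1(X,U_0)|$. Lemma 4 with $Y=X$ shows that (2) splits. Lemma 1(1) then gives $U_{n+1}\cong U_n\oplus X$. So $w_n$ yields an exact sequence $0\to U_n\to U_n\oplus X\to W\to0$, and
$$\operatorname{Ext}^1(W,U_0)\to\operatorname{Ext}^1(U_n\oplus X,U_0)\to\operatorname{Ext}^1(U_n,U_0)$$
is exact. Comparing lengths gives $|\operatorname{Ext}^1(X,U_0)|\le N$. Thus the argument applies to every $n\ge N$. This proves (c), and (d) with the same $X$.

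If (c) holds, then $G$ is a summand of $(U_{N+1})_K$, and (b) follows from Lemma 1(2).

If (d) holds, choose a generator $Y$ with all $U_n\in\operatorname{add}Y$. Then $\operatorname{Hom}(Y,U_\infty)$ is a direct limit of projective $\operatorname{End}(Y)$-modules, so it is flat. Its localization $\operatorname{Hom}(Y,G)$ is flat too, and (b) follows from Lemma 1(3).

*Part 1.* The module $X$ in (d) is unique by Krull–Schmidt. Proposition 2 describes $P(w,v)$. The exact sequences come from $w_N$ and $v_N$, since pushouts preserve monomorphisms and their cokernels.

*Part 2.* Let $h_0\colon U_1\to W$ be the projection. Choose $h_{i+1}$ inductively with $h_{i+1}w=h_iv$. Then $\big(\sum h_it^i\big)(w-tv)=0$. We obtain a map of lattices $L\to W[[t]]$ which is bijective modulo $t$, hence bijective. So $G\otimes_K\widehat K\cong W_{\widehat K}$, and $G\cong W_K$. If $\operatorname{Ext}^1(W,W)=0$, the hypothesis holds because $\operatorname{Hom}(U_1,W)w=\operatorname{Hom}(U_0,W)$.

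*Part 3.* By (2), $G$ has length $|W|$ over $K$, so its endolength as a $\Lambda$-module is at most $|W|$. A module of finite endolength is a direct sum of copies of finitely many indecomposables of no larger endolength [CB]. If all of these had finite length, $G$ would be constant by Lemma 1(3). ∎

### Optimality

**Every pair of degenerations occurs.** Let $\binom{\alpha}{g}\colon Z\to Z\oplus X$ and $\binom{\alpha'}{g'}\colon Z'\to Z'\oplus X$ be monomorphisms with cokernels $W$ and $W'$. Define $w,v\colon Z\oplus Z'\to Z\oplus Z'\oplus X$ by
$$w(z,z')=(\alpha z,z',gz),\qquad v(z,z')=(z,\alpha'z',g'z').$$
These are monomorphisms with cokernels $W$ and $W'$. The component of $w-tv$ in $Z\oplus Z'$ is $(\alpha-t)\oplus(1-t\alpha')$. It is injective on polynomials, hence invertible over $K$. So $G\cong X_K$.

**The bound is attained for every $N\ge1$.** Let $k$ be a field and $\Lambda$ the path algebra of $b\to a\leftarrow c$. Let $S_d$ be the space of forms of degree $d$ in $x,y$, with $S_{-1}=0$. Put
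$$U_n=\big(S_{n-1}\xrightarrow{x^N}S_{N+n-1}\xleftarrow{y^N}S_{n-1}\big),\qquad w_n=x+y,\quad v_n=x.$$
The sequences (1) are exact Koszul sequences, so this is the ladder of $(w_0,v_0)$.

Here $W\cong(k\xrightarrow{1}k\xleftarrow{1}k)$ is injective, so $X=W$. The module $U_0$ is a sum of $N$ copies of the simple projective, and $\dim\operatorname{Ext}^1(W,U_0)=N$. For $n<N$,
$$\operatorname{Hom}(W,U_{n+1})\cong x^NS_n\cap y^NS_n=0.$$
So for every $n<N$, sequence (2) does not split and $U_{n+1}\not\cong U_n\oplus X$.

## 4. Proof of Theorem B

**Part 1.** Necessity is Lemma 3. Conversely, let $L$ be a nonzero lattice with $L[t^{-1}]=G\otimes_K\widehat K$.

Truncating Laurent series shows that $L[t^{-1}]=G+tL$. So we can choose $e_1,\dots,e_r\in G\cap L$ whose classes generate $L/tL$. Let $M\subseteq G$ be their $\Lambda[t]$-span. By flatness, $M\otimes_{k[t]}k[[t]]$ embeds into $G\otimes_{k[t]}k[[t]]=G\otimes_K\widehat K$. By Nakayama's lemma its image is $L$.

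We now linearize a presentation of $M$. Choose $d$ such that the relations among the $e_j$ are generated by vectors in $\Lambda[t]^r$ of degree at most $d$. Put
$$U_1=\sum_{j,\ 0\le i\le d}\Lambda t^ie_j,\qquad U_0=\{u\in U_1: tu\in U_1\},\qquad w(u)=tu,\quad v(u)=u.$$
Both maps are injective. Let $M'$ be the cokernel of $w-tv\colon U_0[t]\to U_1[t]$. The inclusion $U_1\subseteq M$ induces a map $M'\to M$.

In $M'$ we have $t[u]=[tu]$ for $u\in U_0$. Hence $t^i[e_j]=[t^ie_j]$ for $i\le d$. The map $\Lambda[t]^r\to M'$ given by the $[e_j]$ is therefore onto and kills the chosen relations. It induces an inverse of $M'\to M$. By Lemma 3, $P(w,v)$ has lattice $L$.

The assertion about finite type follows from Proposition 2.

**Part 2.** Let $L$ be the lattice of $P$. Choose an exact sequence
$$Q_2\xrightarrow{d_2}Q_1\xrightarrow{d_1}Q_0\to L\to0$$
with finitely generated free $\Lambda[[t]]$-modules $Q_i$.

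Let $R^h\subseteq k[[t]]$ be the henselization of $k[t]$ at $(\mathfrak m,t)$. Artin approximation [A, Theorem 1.10] says that a solution in $k[[t]]$ of a finite polynomial system over $R^h$ is congruent modulo $t^n$ to a solution in $R^h$. It applies because $k$ is finite over a field or a complete discrete valuation ring.

Since $\Lambda$ is a finitely presented $k$-module, the equation $d_1d_2=0$ is such a system, with auxiliary unknowns for the relations of $\Lambda$. So there are matrices $d_i'$ over $\Lambda\otimes_k R^h$ with $d_1'd_2'=0$ and $d_i'\equiv d_i\pmod{t^n}$.

Let $L'=\operatorname{coker}d_1'$ over $\Lambda[[t]]$. Then $L'/t^nL'\cong L/t^nL$. We check that $L'$ is a lattice. The original complex remains exact at $Q_1$ modulo $t$, since $t$ is injective on $L$. Thus $ta=d_1'b$ implies $b=d_2'c+tb'$ for some $c,b'$, and then $a=d_1'b'$.

The matrix $d_1'$ is defined over an étale $k[t]$-algebra $C$ mapping to $R^h$. The algebra $C'=C\otimes_{k[t]}K$ is étale over an artinian ring, hence finite over it. So the cokernel $G$ of $d_1'$ over $\Lambda\otimes_kC'$ belongs to $\operatorname{mod}\Lambda_K$.

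By étaleness, $C'\otimes_K\widehat K\to\widehat K$ is the projection onto a direct factor. Therefore
$$G\otimes_K\widehat K\cong L'[t^{-1}]\oplus G''$$
for some $G''$. Choose a lattice $L''$ with $L''[t^{-1}]=G''$. By part 1, the Prüfer pair of $L'\oplus L''$ is of ladder type.

**Part 3.** Let $k$ be a field, and choose $e\in k[[t]]$ transcendental over $k(t)$. Let $L$ be the representation with $k[[t]]$ at both vertices and with arrows acting by $1,t,e$. Put $P=L[t^{-1}]/L$. Then
$$\operatorname{End}_\Lambda(P)=\operatorname{End}_{k[t]}\big(k((t))/k[[t]]\big)=k[[t]].$$
So any admissible $\phi$ is multiplication by some nonzero $z\in tk[[t]]$. The generic fibre of $(P,z)$ is $L[t^{-1}]$, viewed over $k((z))$.

If this module were defined over $k(z)$, multiplication by $t$ and by $e$ on $k((t))$ would be represented by matrices over $k(z)$. Then $t$ and $e$ would both be algebraic over $k(z)$. This contradicts their algebraic independence over $k$. ∎

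## 5. Proof of Theorem C

The "if" part follows from Theorem A(3). For the converse it suffices to find a nonconstant $G\in\operatorname{mod}\Lambda_K$. Indeed, any lattice spanning $G\otimes_K\widehat K$ then gives a Prüfer pair of ladder type, by Theorem B. It is not of finite type, by Lemma 1(1) and Proposition 2.

We use three published results.

* **Crawley-Boevey [CB, §9].** If an artin algebra has a generic module, then it has infinitely many nonisomorphic indecomposables of finite length and of one endolength. If its simple modules are infinite sets, then it also has infinitely many of one length.
* **Dlab–Ringel [DR].** Let $D,D'$ be finite-dimensional division algebras over a field, and let $V_0$ be a finite-dimensional $D$-$D'$-bimodule on which the field acts centrally. If $\dim_DV_0\cdot\dim_{D'}V_0\le3$, then the bimodule has only finitely many indecomposable representations.
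* **Rosenlicht [Ro].** If an algebraic group over an algebraically closed field acts on an irreducible variety without a dense orbit, then there is a nonconstant invariant rational function.

The next proof adapts the reduction method of Belitskii (see [S]) and of Crawley-Boevey's lift categories [CB].

**Lemma 5.** *Suppose $\kappa$ is infinite and $\Lambda$ has infinitely many nonisomorphic modules of one length. Then there are matrices $b_0,b_1$ over $\Lambda$ such that the cokernel of $b_0+tb_1$ over $\Lambda_K$ is nonconstant.*

*Proof.* The given modules are cokernels of elements of $B=\operatorname{Hom}(Q_1,Q_0)$, for fixed finitely generated free modules $Q_0,Q_1$. View $B$ as a bimodule over $A=\operatorname{End}Q_0\times\operatorname{End}Q_1$, with the first factor acting on the left and the second on the right. By uniqueness of minimal projective presentations, two elements of $M_n(B)=\operatorname{Hom}(Q_1^n,Q_0^n)$ have isomorphic cokernels exactly when they are conjugate under $GL_n(A)$.

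*Step 1: reduction to a simple bimodule.* A *cell* is a triple $(A',B',p)$ consisting of a unital $k$-subalgebra $A'\subseteq A$, an $A'$-subbimodule $B'\subseteq B$, and an element $p\in B$, such that:

* $ap-pa\in B'$ for all $a\in A'$;
* for every $n$, if $g\in M_n(A)$ satisfies $gb=b'g$ for some $b,b'\in pI_n+M_n(B')$, then $g\in M_n(A')$.

The triple $(A,B,0)$ is a cell. Among the cells for which $p+B'$ meets infinitely many $A^\times$-conjugacy classes, choose one with $|B'|$ minimal.

Let $B''$ be a maximal proper subbimodule of $B'$. Put $V=B'/B''$, and let $\delta\colon A'\to V$ be the derivation induced by $a\mapsto ap-pa$. Conjugation on $p+B'$ induces the following action of $A'^\times$ on $V$:
$$a*y=(\delta(a)+ay)a^{-1}.$$

For $p'\in p+B'$, put $A''=\{a\in A':ap'-p'a\in B''\}$. Then $(A'',B'',p')$ is a cell. Indeed, suppose $gb=b'g$ with $b,b'\in p'I_n+M_n(B'')$. Then $g\in M_n(A')$, and hence $gp'-p'g\in M_n(B'')$.

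By minimality, each $p'+B''$ meets only finitely many conjugacy classes. So $A'^\times$ has infinitely many orbits on $V$.

The radical $\mathfrak r$ of $A'$ kills $V$ on both sides. It follows that $\delta(\mathfrak r)$ is a subbimodule. If it were $V$, then $1+\mathfrak r$ would act transitively. Hence $\delta(\mathfrak r)=0$, and the action factors through the semisimple $\kappa$-algebra $\bar A=A'/\mathfrak r$. Since $V$ is simple, $V=eVf$ for primitive central idempotents $e,f$ of $\bar A$.

*Step 2: there is a line in some $M_n(V)$ meeting each $GL_n(A')$-orbit in finitely many points.*

First we make an observation. Suppose the unit group of a finite-dimensional $\kappa$-algebra $C$ acts algebraically on a $\kappa$-vector space $V'$, scalars act trivially, and $\dim C\le\dim V'$. Then there is no dense orbit over $\bar\kappa$, so there is a nonconstant invariant rational function. Since $\kappa$ is infinite, this function takes different values at two $\kappa$-points. Its domain of definition is invariant, so the line through these points meets each orbit in finitely many points.

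Suppose $e=f$. Then $\delta(e)=\delta(e^2)=2\delta(e)$, so $\delta(e)=0$, and $\delta$ vanishes on $(1-e)\bar A$. The action therefore factors through the units of $C=e\bar A\cong M_r(D)$. We have $V\cong M_r(V_0)$ for a nonzero $D$-bimodule $V_0$, so $\dim V\ge\dim C$. The observation applies, with $n=1$.

Suppose $e\ne f$. Applying $\delta$ to $ea=ae$ gives $\delta(a)=a\delta(e)-\delta(e)a$. After subtracting a lift of $\delta(e)$ from $p$, we may assume $\delta=0$. Write
$$e\bar A=M_r(D),\qquad f\bar A=M_{r'}(D'),\qquad V=M_{r\times r'}(V_0).$$
The orbits are the isomorphism classes of representations of the bimodule $V_0$ of dimension $(r,r')$.

Let $d,d',\nu$ be the $\kappa$-dimensions of $D,D',V_0$. There are infinitely many orbits, so Dlab–Ringel gives $\nu^2\ge4dd'$. Take
$$C=M_\nu(D)\times M_{2d}(D'),\qquad V'=M_{\nu\times2d}(V_0).$$
Then $\dim C-\dim V'=d(4dd'-\nu^2)\le0$, and the observation gives a line in $V'$. For large $n$, pad its matrices with zeros to obtain a line in $M_n(V)$. By Krull–Schmidt cancellation, this line also meets each orbit in finitely many points.

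*Step 3: lifting the line.* Lift it to $b_0+tb_1$, with $b_0\in pI_n+M_n(B')$ and $b_1\in M_n(B')$. By the second cell condition, two members of this family that are conjugate under $GL_n(A)$ are conjugate under $GL_n(A')$. So each module occurs as $\operatorname{coker}(b_0+\lambda b_1)$, $\lambda\in k$, for only finitely many residues $\bar\lambda\in\kappa$.

Suppose the cokernel over $K$ were $X_K$. The isomorphism would be defined over $k[t,1/h]$ for some $h\notin\mathfrak m[t]$. Then $\operatorname{coker}(b_0+\lambda b_1)\cong X$ whenever $h(\lambda)$ is a unit. This holds for infinitely many residues, a contradiction. ∎

*End of the proof of Theorem C.* Suppose $\Lambda$ has a generic module. If $\kappa$ is infinite, Crawley-Boevey's theorem and Lemma 5 give a nonconstant module.

Let $\kappa$ be finite, and let $k'$ be the strict henselization of $k$. It is an artinian local ring with residue field $\bar\kappa$, and a union of finite étale local $k$-algebras.

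Let $M\in\operatorname{mod}\Lambda$ be indecomposable of endolength $d$. The residue division ring $\Delta$ of $\operatorname{End}M$ is a finite field, so $\Delta\otimes_\kappa\bar\kappa$ is a product of copies of $\bar\kappa$. Lift one of its primitive idempotents to an idempotent $\varepsilon\in\operatorname{End}(M)\otimes k'$. An $\operatorname{End}(M)$-composition series of $M$ has $d$ factors $\Delta$, so $\varepsilon(M\otimes k')$ has length $d$ over $k'$. By Lemma 1(1), nonisomorphic modules $M$ give nonisomorphic summands.

By Crawley-Boevey's theorem, Lemma 5 therefore applies to $\Lambda\otimes k'$. The resulting matrices $b_0,b_1$ are defined over a finite étale local $k$-algebra $k_1\subseteq k'$. Let $G$ be the cokernel of $b_0+tb_1$ over $\Lambda\otimes k_1\otimes K$. It is finitely generated over $\Lambda_K$.

Suppose $G\cong X_K$ as a $\Lambda_K$-module. Since $k_1$ is separable over $k$, the $\Lambda\otimes k_1\otimes K$-module $G$ is a summand of $G\otimes_kk_1\cong X\otimes k_1\otimes K$. After extension to $k'[t]_{\mathfrak mk'[t]}$, it is then constant by Lemma 1(2) for $\Lambda\otimes k'$. This contradicts the choice of $b_0,b_1$. So $G$ is nonconstant. ∎

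## 6. Proof of Theorem D

Let $\xi\colon0\to H\to E\xrightarrow{\pi}H\to0$ be almost split. For an extension $\eta$, we write $g\eta$ for its pushout along $g$ and $\eta f$ for its pullback along $f$. Put $\operatorname{soc}^jM=\{x\in M:J^jx=0\}$.

**Lemma 6.** *If $E$ and $H$ have the same Loewy length $\ell$, then $\xi$ is a ladder extension.*

*Proof.* Put $\sigma M=\operatorname{soc}^{\ell-1}M$ and $\bar M=M/\sigma M$. Then $\bar H\ne0$ and $\bar E$ is semisimple. So the epimorphism $\bar\pi\colon\bar E\to\bar H$ has a section $j$. Let $\rho\colon H\to\bar H$ be the projection. Let $\gamma\in\operatorname{Ext}^1(\bar H,\sigma E)$ be the pullback of $0\to\sigma E\to E\to\bar E\to0$ along $j$.

We claim that $\gamma\rho\ne0$. Otherwise $j\rho$ lifts to a map $f\colon H\to E$, and $\rho\pi f=\rho$. Then $\pi f$ is not nilpotent, so it is an automorphism of the indecomposable module $H$. This would split $\xi$.

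Since $\xi$ is almost split, the epimorphism in $\gamma\rho$ factors through $\pi$. Hence $\xi=g\gamma\rho$ for some $g\colon\sigma E\to H$. The image of $g$ lies in $\sigma H$, so $g=ig'$, where $i\colon\sigma H\to H$ is the inclusion. Consider
$$\eta=g'\gamma\rho\colon\qquad 0\to\sigma H\to U_1\xrightarrow{q}H\to0.$$
We have $\xi=i\eta$. Also $\eta i=0$, because $\rho i=0$. So $i=qv$ for some $v\colon\sigma H\to U_1$, as required. ∎

Call a module *local* if its top is simple. The functor $\operatorname{soc}^j=\operatorname{Hom}(\Lambda/J^j,-)$ is exact on an almost split sequence unless its right end is a summand of $\Lambda/J^j$. Such a summand is local, of Loewy length at most $j$.

**Sufficiency.** Assume that $\Lambda$ is not Morita equivalent to a local Nakayama algebra.

If $H$ is not local and has Loewy length $\ell$, then $|\operatorname{soc}^\ell E|=2|H|=|E|$, and Lemma 6 applies.

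Now let $H$ be local. Hoshino [H] proved that if a basic connected artin algebra has an indecomposable module with $\tau H\cong H$, then either the algebra is local Nakayama or $H$ lies in a homogeneous tube. So $H=H_m$ for a family of indecomposables $H_1,H_2,\dots$ with epimorphisms $H_{n+1}\to H_n$ and almost split sequences
$$0\to H_n\to H_{n-1}\oplus H_{n+1}\to H_n\to0\qquad(H_0=0).\tag{3}$$

As a quotient of $H$, the module $H_1$ is local. Let $\ell$ be its Loewy length, and put $\bar M=M/\operatorname{soc}^{\ell-1}M$. Then $\bar H_1$ is a nonzero semisimple quotient of $H_1$, hence simple.

Every $H_n$ with $n\ge1$ has Loewy length at least $\ell$. So $\operatorname{soc}^{\ell-1}$ is exact on (3), and hence so is $M\mapsto\bar M$. It follows that $\bar H_n$ has composition length $n$.

Let $a_n$ be the composition length of the top of $\bar H_n$. Taking tops is right exact, so $a_{n-1}+a_{n+1}\le2a_n$, and $a_1=1$. If $a_2=1$, then $a_n\le1$ for all $n$. This would give cyclic $\Lambda$-modules of unbounded length, which is impossible. So $\bar H_2$ is semisimple of length two.

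Consequently no $H_n$ with $n\ge2$ is local. Thus $H=H_1$ and $E=H_2$. Semisimplicity of $\bar H_2$ gives $J^\ell E=0$, and Lemma 6 applies.

**Necessity.** We first show that a Prüfer module is killed by $J^\ell$ if $P[1]$ has composition length $\ell$. Let $L$ be its lattice. The factors $\operatorname{soc}^{j+1}L/\operatorname{soc}^jL$ are lattices, because $t$ is central and injective on $L$. Their reductions modulo $t$ are therefore the factors of a filtration of $L/tL\cong P[1]$. By Nakayama's lemma, at most $\ell$ of these lattices are nonzero. Hence $J^\ell L=0$ and $J^\ell P=0$.

Now let $\Lambda$ be Morita equivalent to a local Nakayama algebra. Then $H$ is uniserial, say of length $\ell$, and $E$ has a uniserial summand of length $\ell+1$. So $J^\ell E\ne0$. Therefore $E$ is not $P[2]$ for any Prüfer pair with $P[1]\cong H$, and $\xi$ is not a ladder extension. ∎
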